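# Modular Minimal Entropy without a Constant Boost Angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modular minimal entropy of a boundary region $A$ is the least entropy it can be given by the modular flow of a second region $R$. Its bulk dual is known when the constrained surface of $A$ meets the HRT surface of $R$ at a constant boost angle. That condition generically fails once the surfaces meet at more than one point, and we remove it. We introduce broken extremal surfaces of the original spacetime for which only one null normal needs to jump by a constant boost. In any dimension, with any matter obeying the null energy condition, their areas bound the modular minimal entropy from above. In pure three-dimensional gravity they compute it exactly, for any number of intervals or boundaries. When the two HRT surfaces nearly share a Cauchy slice, we compute the modular minimal entropy to second order in every dimension: it exceeds the constrained area by a variance of the boost angle. Finally, we give two matter models with the same spacetime and different modular minimal entropies, so no exact formula in the original geometry can hold in general.

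## 1 Motivation

The entropy of a region $A$ in a holographic theory is given by the Hubeny–Rangamani–Takayanagi (HRT) formula [1],

$$S(A)=\frac{|\gamma(A)|}{4G_N}.\tag{1.1}$$

The surface $\gamma(A)$ can be found by minimizing the area on a Cauchy slice and then maximizing over slices [2,3]. The maximizing slice depends on the region, and the HRT surfaces of two overlapping regions $A$ and $R$ usually lie on no common slice. This is an obstacle to describing time-dependent states by tensor networks.

Chen, Dong, Lewkowycz and Qi [4] introduced two quantities that measure the mismatch. The constrained surface $\gamma_R(A)$ is extremal except where it meets $\gamma(R)$. The modular minimal entropy $\bar S_R(A)$ is the smallest entropy of $A$ along the modular flow of $R$. They proposed that

$$\bar S_R(A)\ \ge\ \frac{|\gamma_R(A)|}{4G_N},\tag{1.2}$$

with equality when $\gamma_R(A)$ crosses $\gamma(R)$ at a constant boost angle. They derived this in two boundary dimensions and for local modular Hamiltonians; see also [5]. Modular flow was later identified with a kink transformation of the bulk [6–8]. Dong, Marolf and Rath [9] used that transformation to obtain (1.2), and the equality at constant angle, in every dimension.

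A constant angle is automatic for a single crossing point. It generically fails for two crossing points, and in higher dimensions without symmetry. In those cases (1.2) does not determine $\bar S_R(A)$, and the authors of [4] did not expect it to have an interpretation in the original geometry.

We address this generic case. A surface has two null normals, and removing its kink requires aligning both across $\gamma(R)$. Bounding the entropy requires aligning only one. This adapts the representative argument of Wall [2], which Engelhardt and Wall [10] applied to marginally trapped surfaces. Projections of HRT surfaces along their horizons also appear, for a different purpose, in [11].

Section 2 defines the new surfaces and states the results, and Section 3 derives them. Section 4 gives closed formulas and an application to causal ordering. Section 5 discusses what remains open.

## 2 Proposal

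We work at leading order in $G_N$, in Einstein gravity with minimally coupled matter obeying the null energy condition (NEC). The AdS radius is one. The regions $A$ and $R$ lie on a boundary Cauchy slice $C$, with $\partial A\cap\partial R=\emptyset$. A *slice* means a bulk Cauchy slice anchored on $C$. The entanglement wedges of $R$ and its complement are $r$ and $\bar r$.

Let $S_A(s)$ be the entropy of $A$ in the state $\rho_R^{is}|\Psi\rangle$, so that $\bar S_R(A)=\min_s S_A(s)$. We take two results from the literature.

1. **Maximin** [2,3,9]. The area $|\gamma(A)|$ is the maximum over slices of the least area homologous to $A$ on the slice. Restricting to slices that contain $\gamma(R)$ gives $|\gamma_R(A)|$.
2. **Kink transformation** [6–8]. The state $\rho_R^{is}|\Psi\rangle$ is dual to a spacetime $\mathcal M_s$ in which $r$ and $\bar r$ are unchanged but are glued along $\gamma(R)$ with a relative boost $2\pi s$. The future and past of $\gamma(R)$ follow from the equations of motion.

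As in [9], we take the metric of $\mathcal M_s$ to be smooth apart from Weyl shocks on the light cones of $\gamma(R)$, and we assume that maximin and the focusing theorem apply to it.

A *broken surface* $X$ is the bulk boundary of a region $H$ with $H\cap C=A$, on an acausal slice containing $\gamma(R)$. It is extremal away from a compact codimension-three locus $\sigma\subset\gamma(R)$, where it passes transversally from $\bar r$ to $r$. Whole components shared with $\gamma(R)$ are allowed and are not counted in $\sigma$.

At a point of $\sigma$, choose an orthonormal frame $(t,x,e)$ normal to $\sigma$. The vectors $t$ and $x$ are normal to $\gamma(R)$, with $t$ future directed and $x$ pointing into $r$. The vector $e$ is tangent to $\gamma(R)$ and points out of $H$. Let $n$ and $\bar n$ be the unit vectors that leave $\sigma$ orthogonally along $X$, into $r$ and $\bar r$ respectively. We parametrize them as

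$$n=\frac{\sinh\zeta\,e+\cosh\chi\,x+\sinh\chi\,t}{\cosh\zeta},\qquad -\bar n=\frac{\sinh\bar\zeta\,e+\cosh\bar\chi\,x+\sinh\bar\chi\,t}{\cosh\bar\zeta}.\tag{2.1}$$

The boost angle of [4] is $\eta=\chi-\bar\chi$. The flow acts by $\chi\to\chi+2\pi s$, a sign that corresponds to forward evolution of $R$ in the thermofield double.

Displacing $\sigma$ by a vector $\xi$ changes the area by

$$\delta|X|=-\int_\sigma (n+\bar n)\cdot\xi .\tag{2.2}$$

The constrained surface is stationary for $\xi\propto e$, so it has $\zeta=\bar\zeta$.

Now consider the future null vectors

$$\ell(\lambda)=e+\cosh\lambda\,t+\sinh\lambda\,x,\qquad \ell(\lambda)\cdot n=\frac{\sinh\zeta+\sinh(\lambda-\chi)}{\cosh\zeta}.\tag{2.3}$$

The outward null normal of $X$ is $\ell(\chi-\zeta)$ on one side of $\sigma$ and $\ell(\bar\chi-\bar\zeta)$ on the other. The inward normals are obtained by reversing $e$, $\zeta$ and $\bar\zeta$. The two null normals therefore jump by the boosts

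$$\eta_\pm=\eta\pm(\bar\zeta-\zeta).\tag{2.4}$$

We call $X$ *null-matched at $s$* if, for some signs $a,b\in\{+,-\}$,

$$\sup_\sigma\eta_a\ \le\ -2\pi s\ \le\ \inf_\sigma\eta_b .\tag{2.5}$$

The main case is $a=b$, which says that one null normal jumps by a constant boost. Define

$$|\gamma^{\rm N}_R(A)|=\inf\{\,|X| : X\text{ is null-matched at some }s\,\}.\tag{2.6}$$

This definition uses only the original spacetime. The position of $\sigma$ in $\gamma(R)$ is one free function, and constancy of $\eta_+$ is one equation for it. A constrained surface of constant angle must instead solve two equations.

**Result 1: any dimension.** If $X$ is null-matched at $s$, then $4G_NS_A(s)\le|X|$. Together with (1.2), this gives

$$|\gamma_R(A)|\ \le\ 4G_N\bar S_R(A)\ \le\ |\gamma^{\rm N}_R(A)|.\tag{2.7}$$

**Result 2: pure three-dimensional gravity.** Consider the vacuum, a non-extremal BTZ black hole or a multiboundary wormhole, with arbitrary boundary gravitons. Let $A$ and $R$ be finite unions of intervals and whole boundaries. Then

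$$4G_NS_A(s)=\min\{\,|X|:\eta_+=-2\pi s\text{ at every break}\,\},\qquad \bar S_R(A)=\frac{|\gamma^{\rm N}_R(A)|}{4G_N}.\tag{2.8}$$

Here the candidates $X$ include all unions of broken geodesics homologous to $A$ whose segments lie alternately in $r$ and $\bar r$. They need not be embedded or mutually spacelike. Each strand has a chosen outer side, which fixes $e$.

**Result 3: small angles in any dimension.** Consider a smooth family of states and regions labelled by $\epsilon$, away from phase transitions. At $\epsilon=0$, suppose that $\gamma(A)$ and $\gamma(R)$ cross transversally on a smooth slice, and that $\gamma(A)$ is the unique minimal surface on that slice and is strictly stable. Let $\eta=O(\epsilon)$ be the boost angle of $\gamma_R(A)$. Minimizing over any fixed bounded range of $s$ around zero gives

$$4G_N\bar S_R(A)=|\gamma_R(A)|+\frac12\left(\langle\eta,\eta\rangle-\frac{\langle1,\eta\rangle^2}{\langle1,1\rangle}\right)+o(\epsilon^2).\tag{2.9}$$

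The positive inner product $\langle\cdot,\cdot\rangle$ is defined in (3.7) from the Jacobi operator of the unperturbed surface.

As a check, suppose $\gamma_R(A)$ has constant angle. Then $\eta_+=\eta_-=\eta$ is constant, so $\gamma_R(A)$ is itself null-matched. The two bounds in (2.7) coincide, and we recover the equality of [4,9].

## 3 Evidence

We derive the three results in turn, and then show that an exact formula such as (2.8) cannot exist for general matter.

### 3.1 Bounds in general dimension

The lower bound is the argument of [9]. Slices through $\gamma(R)$ lie in $r\cup\bar r$, so they are also slices of $\mathcal M_s$, with the same induced metric. Maximizing over the remaining slices can only increase the result. Hence $4G_NS_A(s)\ge|\gamma_R(A)|$.

For the upper bound, let $X=\partial H$ be null-matched at $s$. Let $\Sigma_0$ be its slice and $\bar H$ the closure of $\Sigma_0\setminus H$. Regard these as subsets of $\mathcal M_s$. There $X$ has the same area, is still extremal away from $\sigma$, and has null jumps $\hat\eta_\pm=\eta_\pm+2\pi s$.

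**Light rays from the break.** A generator of $\partial J^+(H)$ that starts at a smooth point of $X$ is orthogonal to $X$. Suppose instead that it starts at $p\in\sigma$, with tangent $\ell$. Then $\ell\cdot v\le0$ for every direction $v$ in which one can leave $p$ within $H$. Otherwise, moving the starting point along $v$ would put later points of the generator in $I^+(H)$.

Taking $v$ tangent to $\sigma$ shows that $\ell$ is normal to $\sigma$. Taking $v=-e$ gives $\ell\cdot e\ge0$. The two rays $t\pm x$ with $\ell\cdot e=0$ are excluded, because $(t+x)\cdot n>0$ and $(t-x)\cdot\bar n>0$. So $\ell\propto\ell(\lambda)$. By (2.3), the conditions for $v=\bar n$ and $v=n$ become

$$\bar\chi-\bar\zeta\ \le\ \lambda\ \le\ \chi+2\pi s-\zeta .\tag{3.1}$$

This interval has length $\hat\eta_+$. If $\hat\eta_+\le0$, at most one generator leaves $p$.

Exchanging $H$ with $\bar H$ exchanges $\hat\eta_+$ with $\hat\eta_-$, and time reversal sends $\hat\eta_\pm\to-\hat\eta_\mp$. Thus at most one generator leaves each point of $\sigma$ in each of the following cases:

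| Causal boundary | Condition on $\sigma$ |
|---|---|
| $\partial J^+(H)$ | $\hat\eta_+\le0$ |
| $\partial J^+(\bar H)$ | $\hat\eta_-\le0$ |
| $\partial J^-(H)$ | $\hat\eta_-\ge0$ |
| $\partial J^-(\bar H)$ | $\hat\eta_+\ge0$ |

Condition (2.5) says that one of the first two rows holds on all of $\sigma$, and so does one of the last two.

**The representative.** Let $\Sigma$ be any slice of $\mathcal M_s$. Define a region $H'\subset\Sigma$ as follows.

- Where $\Sigma$ is to the future of $\Sigma_0$, take $J^+(H)$ if $a=+$, and the complement of $J^+(\bar H)$ if $a=-$.
- Where $\Sigma$ is to the past of $\Sigma_0$, take $J^-(H)$ if $b=-$, and the complement of $J^-(\bar H)$ if $b=+$.

All choices reduce to $H$ on $\Sigma\cap\Sigma_0$. The bulk boundary $X'$ of $H'$ is therefore homologous to $A$, and it lies on the two chosen causal boundaries.

The generators from $\sigma$ form a family of dimension at most $\dim X-1$, so they contribute no area to $X'$. At every other point of $X$, the chosen future and past rays join into one causal curve, which crosses $\Sigma$ once. Both rays start with zero expansion. By the Raychaudhuri equation and the NEC, the area element does not grow along either ray while it remains on its causal boundary. Hence $|X'|\le|X|$.

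The least area on every slice is therefore at most $|X|$. Maximin gives $4G_NS_A(s)\le|X|$, which proves Result 1.

**When the lower bound is attained.** Suppose $\gamma_R(A)$ is the unique minimal surface on its maximin slice $\Sigma$, and that $4G_NS_A(s)=|\gamma_R(A)|$. Intersect $\Sigma$ with the boundaries of the entanglement wedges of $A$ and of its complement in $\mathcal M_s$. By focusing, both intersections have area at most $|\gamma_R(A)|$, so both equal $\gamma_R(A)$. The two wedges meet only on the HRT surface, which has no kink by (2.2). Thus $\eta\equiv-2\pi s$. Under this uniqueness assumption, a constant angle is necessary for equality as well as sufficient.

### 3.2 Equality in three-dimensional gravity

Write AdS$_3$ as $P\cdot P=-1$ in $\mathbb R^{2,2}$, with boundary points represented by null rays $Z$. We use the standard description of the spacetimes in Result 2 [12,13]. The universal cover of the domain of dependence of a slice is

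$$\Omega=\{P: P\cdot Z<0\ \text{ for all }Z\in\Lambda\},\tag{3.2}$$

where the acausal circle $\Lambda$ is the closure of the lifts of $C$. The kink transformation reglues the lifts of $r$ and $\bar r$ by isometries. In the language of [12] it is a pair of opposite earthquakes, so $\mathcal M_s$ is again of this form. We work in the cover of $\mathcal M_s$ and use two elementary facts.

*Wedges are convex.* A geodesic with constant normal frame $(t,x)$ has the two wedges $\pm P\cdot x\ge|P\cdot t|$. A lift of $r$ or $\bar r$ is the intersection of $\Omega$ with one such wedge for each bounding geodesic. These conditions are all intersections of linear half-spaces. A spacelike geodesic segment consists of positive combinations of its endpoints, so it stays in any lifted wedge that contains them.

*Sliding along a null plane preserves length.* Let $k$ be a null vector and $N=\{P:k\cdot P=0\}$. For a curve in $N$ and any function $v$ along it,

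$$d(P+vk)\cdot d(P+vk)=dP\cdot dP .\tag{3.3}$$

The cutoff near an endpoint $Z$ of the curve is a level set of $P\cdot Z$. It is preserved too, since $k\cdot Z=0$.

**No candidate is shorter than the HRT surface.** Let $X$ be a candidate with $\eta_+=-2\pi s$. Along each geodesic segment, the outward null normal is a constant vector of $\mathbb R^{2,2}$, up to scale. In $\mathcal M_s$ these vectors agree at every break. Each lifted strand therefore lies in a single null plane.

Slide the strand along the generators of this plane onto the maximin slice of $A$. This operation commutes with deck transformations, and it preserves both the length and the homotopy class. The resulting curves are together homologous to $A$ on that slice. Hence $|X|\ge4G_NS_A(s)$, whether or not $X$ is embedded.

**Some candidate has the same length.** Let $\Gamma$ be a lift of a component of the HRT surface of $A$ in $\mathcal M_s$. Normalize its endpoints $Z_0,Z_1\in\Lambda$ by $Z_0\cdot Z_1=-\tfrac12$. Let $k$ be its outward null normal and $N$ the corresponding plane. Points of $N\cap\Omega$ can be written as

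$$P=e^{-y}Z_0+e^{y}Z_1+vk,\qquad dP\cdot dP=dy^2,\tag{3.4}$$

and $\Gamma$ is the curve $v=0$.

Let $g_j$ be the lifts of $\gamma(R)$ that separate $Z_0$ from $Z_1$, listed in order. If there are none, convexity puts $\Gamma$ in a single wedge, and we keep it unchanged.

Otherwise, the endpoints of each $g_j$ lie on different arcs of $\Lambda\setminus\{Z_0,Z_1\}$. These arcs lie in the two boundary diamonds of $\Gamma$, on which $k\cdot Z$ has opposite signs. Since $g_j$ consists of positive combinations of its endpoints, it meets $N$ at exactly one point $p_j$.

Join consecutive $p_j$ by geodesic segments. For an anchored component, also join the first and last points to $Z_0$ and $Z_1$. The segments are spacelike, because their endpoints lie on a common acausal slice. They lie in $N$, because $N$ is defined by a linear equation. Consecutive $g_j$ bound a common lift of $r$ or $\bar r$, so by convexity the segments lie alternately in the two wedges. All have the outward null normal $k$. Thus $\hat\eta_+=0$ at every break.

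The coordinate $y$ is monotonic along this broken geodesic. If it reversed at some $p_j$, the unit vectors $n$ and $\bar n$ would have the same component $dy$, and $n-\bar n$ would be proportional to $k$. But (2.1) gives $(n-\bar n)\cdot x>|(n-\bar n)\cdot t|$, so $n-\bar n$ is nonzero and spacelike.

By (3.4), the broken geodesic has the same length as $\Gamma$. For a closed component, the construction is invariant under the holonomy, which shifts $y$ by the length of the component. The same conclusion then holds per period.

Doing this for every component gives a candidate $X$ homotopic to the HRT surface, with $|X|=4G_NS_A(s)$. It lies in $r\cup\bar r$, so it is also a curve in the original spacetime, where it has $\eta_+=-2\pi s$. This proves the first equation in (2.8). Minimizing over $s$ gives the second, since by Result 1 no other null-matched surface has smaller area.

### 3.3 Small angles in general dimension

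Let $\Sigma$ be the common slice at $\epsilon=0$. Let $T$ be its future unit normal, and $m$ the outward unit normal of $\gamma(A)$ within it. Under a displacement $\xi=hT+\nu m$ that vanishes at the boundary, the area of $\gamma(A)$ changes at second order by $Q/2$, where

$$Q=(\nu,L\nu)+2(\nu,Bh)-(h,L'h).\tag{3.5}$$

Parentheses denote the $L^2$ product on $\gamma(A)$. The blocks $L$ and $L'$ of the Jacobi operator are each minus the Laplacian plus a potential. Strict stability means $L>0$.

For $\nu=\pm h$ the displacement is along the null vector $k=T\pm m$. The Raychaudhuri equation then gives

$$Q=-\int h^2\left(|\text{shear}_k|^2+R_{kk}\right)\le0 .$$

Adding the inequalities for the two signs shows that $L'\ge L$. Hence the Jacobi operator is invertible, and

$$\mathcal G=(L'+B^\dagger L^{-1}B)^{-1}>0 .\tag{3.6}$$

Let $w=1/\cosh\zeta$, which is the sine of the angle at which the two surfaces cross. For functions $f,g$ on $\sigma$, define

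$$\langle f,g\rangle=\int_\sigma\!dp\int_\sigma\!dq\ w(p)f(p)\,\mathcal G(p,q)\,w(q)g(q).\tag{3.7}$$

Now let $\delta=|\epsilon|+|s|$ be small, and regard $\gamma_R(A)$ as a surface in $\mathcal M_s$. It is extremal away from $\sigma$. On $\sigma$, equation (2.1) with $\zeta=\bar\zeta$ gives

$$n+\bar n=w(\eta+2\pi s)\,T+O(\delta^2).$$

By (2.2), displacing it by $\xi=O(\delta)$ produces a surface of area

$$|\gamma_R(A)|+\int_\sigma w(\eta+2\pi s)\,h+\tfrac12Q+o(\delta^2).\tag{3.8}$$

The shocks do not contribute at this order. The first derivatives of the metric jump by $O(s)$ across them. Because the crossing is transversal, the displacement carries only an area $O(\delta)$ across a shock, and only by a distance $O(\delta)$. The effect on the area is $O(s\delta^2)$.

Extremizing (3.8) gives

$$\nu=-L^{-1}Bh,\qquad h=\mathcal G\big[w(\eta+2\pi s)\delta_\sigma\big],\tag{3.9}$$

where $\delta_\sigma$ is the delta function on $\sigma$. The stationary value is

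$$4G_NS_A(s)=|\gamma_R(A)|+\tfrac12\langle\eta+2\pi s,\ \eta+2\pi s\rangle+o(\delta^2).\tag{3.10}$$

At $\epsilon=0$, the last paragraph of Section 3.1 shows that $s=0$ is the only minimizer. On a bounded range of $s$, the minimizer therefore tends to zero with $\epsilon$, and (3.10) applies to it. Completing the square proves Result 3.

The same expansion constructs null-matched surfaces in any dimension when $\Sigma$ is a moment of time symmetry. Take a constant $\kappa=O(\epsilon)$ and set $\nu=\kappa L^{-1}(w\delta_\sigma)$. Slide $\sigma$ along $e$ by $\nu/w$ and re-extremize both pieces. Comparing the first variation of (3.5) with (2.2) gives $\bar\zeta-\zeta=\kappa$ at leading order, while time symmetry leaves $\eta$ unchanged. Thus $\eta_\pm=\eta\pm\kappa+O(\epsilon^2)$.

Let $\Delta\eta=\sup\eta-\inf\eta$. Condition (2.5) holds with $(a,b)=(-,+)$ for a suitable $\kappa=\Delta\eta/2+O(\epsilon^2)$. The cost in area is $(\nu,L\nu)/2$, so

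$$|\gamma_R^{\rm N}(A)|-|\gamma_R(A)|\le\frac{(\Delta\eta)^2}{8}\int_\sigma\!\int_\sigma wL^{-1}w+O(\epsilon^3).\tag{3.11}$$

The window (2.7) therefore closes quadratically as the angle becomes constant.

### 3.4 An example with no formula in the original geometry

Consider the two-sided BTZ black hole

$$ds^2=-\frac{4\,du\,dv}{(1+uv)^2}+\left(\frac{1-uv}{1+uv}\right)^2dy^2,\tag{3.12}$$

with $y$ on a very large circle. Both boundary times run to the future, with $v=e^{t_R}$ on the right boundary and $u=e^{t_L}$ on the left. Let $R$ be the right boundary.

On each boundary, let $A$ contain the interval from $(t,y)=(2,0)$ to $(4,Y)$. For large $Y$, the relevant surface consists of two strands crossing the wormhole at constant $y$ [14]. Their boost angles $t_L+t_R$ are $4$ and $8$. By (4.2) below, $S_A(s)$ has a nondegenerate minimum at $2\pi s=-6$.

Inject equal, weak, homogeneous null shells from both boundaries at $t=1$. We compare two matter models, both obeying the NEC.

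- In model I, colliding shells pass through each other.
- In model II, they scatter into equal streams of massless particles moving along $\pm y$.

In the original spacetime the shells lie at $u=e$ and $v=e$. They reach the singularity $uv=1$ before they meet. The metric and the matter configuration are therefore identical in the two models.

At $2\pi s=-6$, an overall boost presents $\mathcal M_s$ as the same setup with all boundary times lowered by $3$. The shells now collide at $u=v=e^{-2}$. The later strand passes through $u=v=\tanh\frac12$, which is in the future of the collision. The earlier strand passes to the past of the bifurcation surface and is unaffected by the collision.

For a homogeneous metric $g_2+\varrho^2dy^2$, the strands are geodesics of $g_2$. The $yy$ Einstein equation is

$$R[g_2]=-2-16\pi G_N\,T^y{}_y .\tag{3.13}$$

In model I, $T^y{}_y=0$ and $g_2$ is locally AdS$_2$. In model II, $T^y{}_y$ is positive on the line $u=v$ after the collision. Write $g_2^{\rm II}=e^{2\omega}g_2^{\rm I}$. To first order in the shell energy, $(\Box-2)\omega=8\pi G_NT^y{}_y$. The retarded solution is

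$$\omega(p)=-4\pi G_N\int_{J^-(p)}d^2q\,\sqrt{-g_2}\ \cos\tau(p,q)\ T^y{}_y(q),\tag{3.14}$$

where $\tau$ is the proper time from $q$ to $p$.

Inside the black hole $\tau<\pi/2$, so $\omega<0$ throughout the future of the collision. The later strand changes length by $\int\omega\,d\ell<0$. At first order, the minimum of $4G_NS_A(s)$ shifts by this same amount. Distant values of $s$ do not interfere, since there either no collision occurs or both strands pass to the past of the bifurcation surface. Hence

$$\bar S^{\rm II}_R(A)<\bar S^{\rm I}_R(A).\tag{3.15}$$

No functional of the original metric and stress tensor can therefore equal $\bar S_R(A)$ for all classical matter obeying the NEC. The expectation of [4] is correct at this level of generality, although it fails in pure three-dimensional gravity.

## 4 Further examples and causal relations

### 4.1 Several crossing points in AdS$_3$

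Suppose each strand crosses $\gamma(R)$ at most once. Different strands may cross different components of $\gamma(R)$, and the modular Hamiltonian need not be local.

Use the coordinates (3.12) around the lift of $\gamma(R)$ that a given strand crosses. Let the strand have endpoints $(t_L,y_L)$ and $(t_R,y_R)$, and let it break at position $y$. With $e=\partial_y$,

$$\chi=t_R,\qquad\bar\chi=-t_L,\qquad\zeta=y_R-y,\qquad\bar\zeta=y-y_L .$$

Up to a cutoff constant, its length is

$$\log(4\cosh\zeta\cosh\bar\zeta)=\log\big[2\cosh(y_R-y_L)+2\cosh(\zeta-\bar\zeta)\big].\tag{4.1}$$

The constrained strand has $\zeta=\bar\zeta$. The null-matched strand has $\zeta-\bar\zeta=\eta+2\pi s$, which is linear in $y$ and always has a solution.

Let $\ell_i$, $\eta_i$ and $w_i$ be the length, boost angle and crossing sine of the $i$th constrained strand, with $w_i=0$ if it does not cross. In a given phase, (2.8) becomes

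$$4G_NS_A(s)=\sum_i\ell_i+\sum_i\log\left[1+w_i^2\sinh^2\left(\pi s+\frac{\eta_i}{2}\right)\right].\tag{4.2}$$

If several phases compete, one takes the smallest value. In the thermofield double the flow is $t_R\to t_R+2\pi s$, and (4.1) reproduces the known length of the smooth geodesic with shifted endpoints. This is an independent check of (2.8).

For two perpendicular crossings, minimizing (4.2) gives

$$\bar S_R(A)=\frac{|\gamma_R(A)|}{4G_N}+\frac1{G_N}\log\cosh\frac{\eta_1-\eta_2}{4}.\tag{4.3}$$

The case $\eta_1=-\eta_2$ is the kind of configuration given in [4] as having no constant-boost surface. Its modular minimal entropy is nevertheless given by the length of a null-matched one.

We can also check (2.9). For a geodesic in AdS$_3$, $\mathcal G=(1-\partial^2)^{-1}$, which equals $\frac12$ at coincident points. Equation (3.10) then gives an excess $\frac14\sum_iw_i^2(\eta_i+2\pi s)^2$, in agreement with the expansion of (4.2).

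### 4.2 The sign of the optimal modular time

It was conjectured in [4] that $s_{\min}>0$ when $\gamma(R)$ lies to the future of $\gamma(A)$, and that $s_{\min}<0$ when it lies to the past, even if the angle is not constant.

Set $s=0$ in (3.9). On $\sigma$, the function $h$ is then the proper time by which $\gamma(A)$ passes to the future of $\gamma(R)$. Moreover $\langle1,\eta\rangle=\int_\sigma wh$. To leading order, (3.10) gives

$$2\pi s_{\min}=-\frac{\int_\sigma wh}{\langle1,1\rangle},\qquad S(A)-\bar S_R(A)=\frac{\left(\int_\sigma wh\right)^2}{8G_N\langle1,1\rangle}.\tag{4.4}$$

Since $w>0$, this proves the conjecture at leading order in $\epsilon$ in every dimension. It also shows that the entropy reduction measures only a weighted average of the time separation. The reduction vanishes at this order when future and past separations balance, even though the surfaces share no slice.

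## 5 Discussion

### 5.1 Fixed-area states

Dong, Marolf and Rath [9] argued that, in a state where $|\gamma(R)|$ is sharply fixed, the Rényi entropy of $A$ with index slightly above one is $\min_sS_A(s)$. They evaluated it at constant boost angle. Under their assumptions, (2.7)–(2.9) apply to that Rényi entropy when the angle varies.

### 5.2 Higher dimensions

We have constructed null-matched surfaces in pure three-dimensional gravity, and near time-symmetric states in any dimension. We have not proved that they exist in every spacetime. Where they do, shear and matter both cause focusing, so the upper bound in (2.7) need not be attained.

We also excluded intersecting entangling surfaces. There the flow changes the ultraviolet divergences [4], and a separate analysis is needed.

### 5.3 Open questions

Our results start from the boundary quantity $\bar S_R(A)$ and determine or bound it geometrically. The reverse problem, of finding a boundary quantity equal to $|\gamma_R(A)|$ for an arbitrary angle in higher dimensions, remains open.

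All our arguments are classical. A quantum version of (2.7) would have to control the bulk entropy at a break where one null normal is continuous and the other is not.
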